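# Edge-colouring hypergraphs with large edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a hypergraph with edges of size at most $k$, maximum degree $D$ and codegree $C$ has list chromatic index at most $(1+o(1))D/(1-f^{-1/k})$ as $f=D/(kC)\to\infty$, uniformly in $k$. In particular, the theorems of Pippenger–Spencer and of Kahn hold for edges of size $o(\log(D/C))$, and the logarithm cannot be replaced by a function of larger order. As an application, we show that the largest harmonious chromatic number of an $n$-vertex graph of maximum degree $\Delta\le n^{1/2-\eta}$ has order $\sqrt{n\Delta}+\Delta\sqrt{n/\log n}$.

## 1. Introduction

### 1.1. Edge-colouring hypergraphs

Our hypergraphs are finite, and their edges are non-empty and may be repeated. A hypergraph $H$ is *$k$-bounded* if every edge has at most $k$ vertices. Its *codegree* is the largest number of edges containing two given distinct vertices, and it is *linear* if its codegree is at most $1$. The *chromatic index* $\chi'(H)$ is the least number of colours needed to colour the edges so that intersecting edges get different colours. The *list chromatic index* $\chi'_\ell(H)$ is the least $\ell$ for which such a colouring can be chosen from any lists of size $\ell$ given to the edges.

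If $H$ has maximum degree $D$, then $D\le\chi'(H)\le\chi'_\ell(H)\le kD$. Pippenger and Spencer [24] showed in 1989 that $\chi'(H)=(1+o(1))D$ for nearly regular $k$-uniform hypergraphs of codegree $o(D)$. Kahn [15] proved the same for $\chi'_\ell$ and all $k$-bounded hypergraphs of codegree $o(D)$. The error term was sharpened by Molloy and Reed [20] and by Gould and Kelly [9]; see the survey [16] for more results and applications. In all of these theorems $k$ is a constant.

### 1.2. Colouring large edges

How fast may $k$ grow? For covers, Alon, Bollobás, Kim and Vu [1] gave an answer. A $D$-regular $k$-uniform linear hypergraph has a nearly perfect cover if $k=o(\log D)$, and this can fail when $k$ is a large multiple of $\log D$.

For colourings, the question arose in the work of Guo, Patton and Warnke [10] on the Prague dimension. They pointed out the difficulty of extending the Pippenger–Spencer theorem to edges of logarithmic size, and obtained such an extension when the edges are sampled at random from a nearly regular hypergraph. To our knowledge, the case of arbitrary hypergraphs has remained open. Our first result settles it, also for lists.

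**Theorem 1.1.** *For every $\varepsilon>0$ there is $\delta>0$ such that the following holds for all $k\ge2$. If $H$ is a $k$-bounded hypergraph with maximum degree at most $D$ and codegree at most $\delta^kD$, then $\chi'_\ell(H)\le(1+\varepsilon)D$.*

The exponential dependence on $k$ is necessary. For large $k$, Proposition 2.1 gives linear hypergraphs with $D=\lceil \mathrm e^{k/5}\rceil$ and $\chi'(H)\ge2D$. Theorem 1.1 is a consequence of the following bound, which also covers much larger edges.

**Theorem 1.2.** *For every $\varepsilon>0$ there is $f_0$ such that the following holds whenever $k\ge2$, $C\ge1$ and $f:=D/(kC)\ge f_0$. If $H$ is a $k$-bounded hypergraph with maximum degree at most $D$ and codegree at most $C$, then*
$$\chi'_\ell(H)\le\frac{(1+\varepsilon)D}{1-f^{-1/k}}\le(1+\varepsilon)\Big(D+\frac{kD}{\log f}\Big).$$

Together with Proposition 2.1, this shows that for $k\le D^{1-\eta}$ the largest (list) chromatic index of a linear $k$-bounded hypergraph of maximum degree $D$ is $\Theta_\eta(D+kD/\log D)$. When $\log D\ll k\le D^{o(1)}$, the two bounds differ by a factor of $2+o(1)$.

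Earlier bounds for unbounded $k$ come from colouring the line graph. Suppose that $H$ is linear and $k\le\sqrt D$. The theorems of Alon, Krivelevich and Sudakov [2] and of Vu [25] give $O(kD/\log k)$. Bradshaw, Dhawan, Methuku and Wigal [4] obtain $(1+o(1))kD/\log(kD)$ once $k\ge\log^{33}D$, and in that range their bound is at least as good as ours. For smaller $k$, such as $k=O(\log D)$, their results give $\chi'(H)=O(k^{31/32}D)$, while Theorem 1.2 gives $O(D)$.

### 1.3. Colouring graphs harmoniously

A proper vertex-colouring of a graph $G$ is *harmonious* if no two edges receive the same pair of colours. The least number of colours in such a colouring is denoted by $h(G)$. This parameter has been studied since the early 1980s [12]; see [6] for a survey.

Suppose that $G$ has $n$ vertices, $m$ edges and maximum degree $\Delta$. Counting pairs of colours gives $h(G)>\sqrt{2m}$, and Edwards [5] proved that $h(G)=(1+o(1))\sqrt{2m}$ when $\Delta$ is bounded. In general, McDiarmid and Luo [18] showed in 1991 that $h(G)\le2\Delta\sqrt{n-1}$. Further bounds appear in [7, 8], but we know of none that improves the order $\Delta\sqrt n$ for regular graphs. We extend the theorem of Edwards to logarithmic degrees, and we find the correct order of the general bound.

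**Theorem 1.3.** *For every $\varepsilon>0$ there is $c>0$ such that every graph $G$ with $m\ge 1$ edges and maximum degree at most $c\log m$ satisfies $h(G)\le(1+\varepsilon)\sqrt{2m}$.*

**Theorem 1.4.** *Let $\eta>0$ and $1\le\Delta\le n^{1/2-\eta}$. The maximum of $h(G)$ over all $n$-vertex graphs of maximum degree at most $\Delta$ is*
$$\Theta_\eta\Big(\sqrt{n\Delta}+\Delta\sqrt{n/\log n}\Big).$$

Thus the counting bound stops being accurate when $\Delta/\log n$ is large.

### 1.4. Outline of the proof

We use a nibble with equalising coin flips, as in [15, 20, 21]. For each colour $c$, consider the hypergraph of uncoloured edges that may still receive $c$. The usual analysis shows that all its degrees are concentrated. We ask for less, and discard $c$ from the list of an edge whenever the degrees at its vertices are too large. Colours are discarded in a similar spirit in work on triangle-free graphs [14, 23].

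The important point is the rule for discarding. We add up the excess degree over all vertices of an edge, and discard the colour only if this total is large. A second-moment calculation shows that this is unlikely, with constants that do not depend on $k$. No union bound over the vertices of an edge is needed. Since different colours use independent experiments, list sizes are still sharply concentrated. We iterate until the lists are twice as large as the colour degrees.

For harmonious colourings, we split the graph into random layers and give each layer its own palette. We represent a vertex by the set of colours on its earlier neighbours. Colouring a layer then becomes an edge-colouring problem with edges of size about $\Delta$. We believe that the use of the Pippenger–Spencer theorem for harmonious colourings originates with Edwards [5]. The few vertices that do not fit the scheme are coloured greedily at the end.

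### 1.5. Organization of the paper

Section 2 contains the lower bounds and Section 3 our tools. Section 4 describes the experiment for one colour, and Section 5 combines the colours. We prove Theorems 1.1 and 1.2 in Section 6, and Theorems 1.3 and 1.4 in Section 7. Section 8 gives some corollaries, and Section 9 some questions. Logarithms are natural unless a base is shown.

## 2. Lower bounds

The first construction is a first-moment argument. An analogous statement for covers appears in [1].

**Proposition 2.1.** *For all integers $k,D\ge2$ there is a linear $k$-uniform hypergraph $H$ with maximum degree at most $D$ and*
$$\chi'(H)\ge\frac{k(D-1)}{2\log(\mathrm ekD)}.$$

*Proof.* Call the right-hand side $s_0$. We may assume that $s_0>1$. Since $s_0<kD$, we can fix $s>s_0$ with $k(D-1)/(2s)>\log(\mathrm es)$.

Let $N$ be large and $m=ND$. Take $k$ independent uniformly random partitions of $[m]$ into $N$ classes of size $D$. The $kN$ classes are our vertices, and each element of $[m]$ defines the edge formed by the $k$ classes that contain it.

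Put $t=\lceil m/s\rceil+1$. Any $t$ given edges form a matching with probability
$$\prod_{i<t}\Big(\frac{\max\{m-iD,0\}}{m-i}\Big)^k\le\exp\Big(-\frac{k(D-1)t(t-1)}{2m}\Big)\le\exp\Big(-\frac{k(D-1)t}{2s}\Big).$$
As $\binom mt\le(\mathrm es)^t$, the probability that some matching has size $t$ tends to zero with $N$.

The expected number of pairs of edges sharing at least two vertices is at most $\binom m2\binom k2N^{-2}\le k^2D^2/4$. So some outcome has no matching of size $t$ and at most $k^2D^2$ such pairs. Deleting an edge from each pair leaves a linear hypergraph with chromatic index at least $(m-k^2D^2)/t$, which tends to $s$. ∎

**Proposition 2.2.** *If $n$ is large and $10^6\log n\le\Delta\le\sqrt n$, then some $n$-vertex graph $G$ of maximum degree at most $\Delta$ has $h(G)>\Delta\sqrt{n/\log n}\,/500$.*

*Proof.* Let $G=G(n,p)$ with $p=\Delta/(2n)$. By Chernoff's inequality, its maximum degree is at most $\Delta$ with probability $1-o(1)$. Put
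$$q=\big\lfloor\Delta\sqrt{n/\log n}\,/500\big\rfloor,\qquad s=\lfloor n/(2q)\rfloor\ge2,\qquad \mu=s^2p.$$
Then $n\Delta/(32q^2)\le\mu\le n\Delta/(8q^2)\le1$.

Fix a colouring with $q$ colours. It has $q$ disjoint monochromatic sets of size $s$. If the colouring is harmonious, then at most one edge joins any two of these sets. Two given sets are joined by exactly two edges with probability $\binom{s^2}2p^2(1-p)^{s^2-2}\ge\mu^2/30$, independently for different pairs of sets. Hence the colouring is harmonious with probability at most
$$\exp(-q^2\mu^2/120)\le\exp\Big(-\frac{n^2\Delta^2}{122880\,q^2}\Big)\le n^{-2n}.$$
There are at most $n^n$ colourings, so $h(G)>q$ with probability $1-o(1)$. ∎

A $\Delta$-regular bipartite graph on $2\lfloor n/2\rfloor$ vertices has $h(G)>\sqrt{(n-1)\Delta}$. If $\Delta<10^6\log n$, then $\Delta\sqrt{n/\log n}=O(\sqrt{n\Delta})$. This and Proposition 2.2 prove the lower bound in Theorem 1.4.

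## 3. Preliminaries

### 3.1. Probabilistic tools

**Lemma 3.1.** *Let $X=X_1+\dots+X_N$ be a sum of indicator variables, and let $0<\tau\le1$.*

(i) *If the $X_i$ are independent, then $\Pr[X\le\mathbf EX-\tau N]\le\exp(-2\tau^2N)$.*

(ii) *If the $X_i$ are independent and $\mathbf EX\le\mu$, then $\Pr[X\ge(1+\tau)\mu]\le\exp(-\tau^2\mu/3)$.*

(iii) *If $u\in[0,1]$ and $\Pr[X_i=1\text{ for all }i\in S]\le u^{|S|}$ for every $S\subseteq[N]$, then $\Pr[X\ge(u+\tau)N]\le\exp(-2\tau^2N)$.*

Parts (i) and (ii) are the inequalities of Hoeffding and Chernoff. Part (iii) comes from [22, 13]. Its hypothesis gives $\mathbf E(1+y)^X\le(1+uy)^N$ for $y\ge0$, so the proof for the binomial distribution applies unchanged.

**Lemma 3.2** (McDiarmid [17]). *Let $Y$ be a function of $N$ independent variables, and suppose that changing one variable changes $Y$ by at most $b$. Then $\Pr[Y\ge\mathbf EY+t]\le\exp(-2t^2/(Nb^2))$ for $t>0$.*

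**Lemma 3.3** (Lovász Local Lemma, see [3]). *Suppose that each event in a finite family has probability at most $p$ and is mutually independent of all but at most $d$ of the others. If $\mathrm ep(d+1)\le1$, then with positive probability none of the events occurs.*

### 3.2. Colouring tools

**Theorem 3.4** (Haxell [11]). *Let $d>0$, and give each vertex $v$ of a graph a list of at least $2d$ colours. Suppose that each colour in the list of $v$ appears in the lists of at most $d$ neighbours of $v$. Then the graph has a proper colouring from these lists.*

**Theorem 3.5** (Molloy [19]). *Triangle-free graphs of maximum degree at most $d$ have chromatic number at most $(1+o(1))d/\log d$ as $d\to\infty$.*

## 4. Using a single colour

Throughout Sections 4 and 5, hypergraphs are $k$-bounded with $k\ge2$, and $C\ge1$. We write $d_H(x)$ for the degree of a vertex $x$.

**Definition 4.1.** A hypergraph $H$ is *$(\Lambda,\beta)$-light* if $d_H(x)\le\beta\Lambda$ for every vertex $x$, and $\sum_{x\in e}d_H(x)\le\Lambda$ for every edge $e$.

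This property is preserved when edges are deleted and when $\Lambda$ or $\beta$ is increased. In the next lemma, $M$ is the set of edges that receive our colour, and $K$ consists of the edges that keep it in their lists.

**Lemma 4.2.** *Let $\gamma,\beta,\sigma\in(0,1]$, put $\rho=\mathrm e^{-\gamma(1-\beta)}$, and suppose that $k^2C/\Lambda\le\sigma^4/144$. Let $H$ be $(\Lambda,\beta)$-light with codegree at most $C$. Then there are a random matching $M$ and a random subhypergraph $K$ of $H$ with the following properties.*

**(N1)** *No edge of $K$ meets an edge of $M$.*

**(N2)** *$\Pr[e\in M]\ge\gamma\mathrm e^{-\gamma}/\Lambda$ for every edge $e$.*

**(N3)** *$\Pr[e\in K]\ge(1-\sigma/2)\mathrm e^{-\gamma}$ for every edge $e$.*

**(N4)** *In every outcome, $d_K(x)\le(\rho\beta+\sigma)\Lambda$ for all $x$, and $\sum_{x\in e}d_K(x)\le(\rho+\sigma)\Lambda$ for all $e\in K$.*

**(N5)** *There are independent variables $\xi_g$, one for each edge $g$, such that the events $e\in M$ and $e\in K$ are determined by the $\xi_g$ with $g$ at distance at most $2$ from $e$ in the line graph.*

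*Proof.* Write $d=d_H$ and $\nu=k^2C/\Lambda$. Let $N[e]$ be the set of edges that meet $e$, including $e$ itself. Then $|N[e]|\le\Lambda$.

*Step 1: Defining the experiment.* Make each edge *active* with probability $1-\mathrm e^{-\gamma/\Lambda}$. Also toss a coin for each edge $e$, which succeeds with probability $\exp(-\gamma(\Lambda-|N[e]|)/\Lambda)$. All these choices are independent, and $\xi_e$ records the two choices for $e$.

Let $M$ consist of the active edges that meet no other active edge. Since $1-\mathrm e^{-y}\ge y\mathrm e^{-y}$, property (N2) holds.

An edge $e$ *survives* if its coin succeeds and no edge of $N[e]$ is active. This has probability exactly $\mathrm e^{-\gamma}$. Let $d^*(x)$ be the number of surviving edges through $x$, and put
$$Z_e=\sum_{x\in e}\max\{d^*(x)-\rho d(x),0\}.$$
Let $K$ consist of the surviving edges $e$ with $Z_e\le\sigma\Lambda$. Properties (N1) and (N5) are immediate. For $e\in K$ we have
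$$d^*(x)\le\rho d(x)+\sigma\Lambda\ \text{ for all }x\in e,\qquad\sum_{x\in e}d^*(x)\le\rho\Lambda+\sigma\Lambda,$$
and this gives (N4).

*Step 2: Estimating one degree.* Fix an edge $e$, and condition on its survival for the rest of the proof. The activations outside $N[e]$ and the coins of the other edges remain independent, with their original distributions.

Fix $x\in e$, and let $\mathcal F$ be the set of edges $g\ne e$ with $g\cap e=\{x\}$. At most $1+(k-1)C\le kC$ edges through $x$ lie outside $\mathcal F$. So if $Y$ counts the surviving edges of $\mathcal F$, then $d^*(x)\le Y+kC$.

We use the following observation twice. If $g\cap g'=\{x\}$, then at most $k^2C$ edges meet both $g$ and $g'$ without containing $x$. Indeed, such an edge contains a vertex of $g\setminus\{x\}$ and a different vertex of $g'\setminus\{x\}$.

For $g\in\mathcal F$, the observation gives $|N[e]\cap N[g]|\le(\beta+\nu)\Lambda$. Hence $g$ survives with probability
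$$s_g=\exp\big(-\gamma+\gamma|N[e]\cap N[g]|/\Lambda\big)\le\rho\,\mathrm e^{\gamma\nu}\le\rho+2\nu.$$
Thus $\mathbf EY\le(\rho+2\nu)d(x)$.

Now let $g,g'\in\mathcal F$ be distinct, with $g\cap g'=\{x\}$. Every edge through $x$ lies in $N[e]$, so the set $(N[g]\cap N[g'])\setminus N[e]$ has some size $t\le k^2C$. Both $g$ and $g'$ survive with probability $s_gs_{g'}\mathrm e^{\gamma t/\Lambda}$. The covariance of their indicators is therefore at most $\mathrm e^{\nu}-1\le2\nu$.

For each $g$ there are at most $kC$ other choices of $g'\in\mathcal F$, including $g'=g$, and each contributes a covariance of at most $1$. It follows that $\operatorname{Var}Y\le kCd(x)+2\nu d(x)^2$. Using $\mathbf E|Y-\mathbf EY|\le\sqrt{\operatorname{Var}Y}$, we obtain
$$\mathbf E\max\{d^*(x)-\rho d(x),0\}\le kC+2\nu d(x)+\sqrt{kCd(x)}+\sqrt{2\nu}\,d(x).\tag{4.1}$$

*Step 3: Summing over the edge.* By the Cauchy–Schwarz inequality,
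$$\sum_{x\in e}\sqrt{kCd(x)}\le\sqrt{k^2C\Lambda}=\sqrt\nu\,\Lambda.$$
Summing (4.1) over $x\in e$ therefore gives
$$\mathbf EZ_e\le\big(3\nu+(1+\sqrt2)\sqrt\nu\big)\Lambda\le6\sqrt\nu\,\Lambda\le\sigma^2\Lambda/2.$$
By Markov's inequality, $Z_e>\sigma\Lambda$ has conditional probability at most $\sigma/2$. This proves (N3). ∎

## 5. Using all colours at once

Let $L$ assign a list of colours to each edge of $H$. For a colour $c$, let $H_c$ be the subhypergraph of edges whose lists contain $c$. We call $(H,L)$ *$(\ell,\Lambda,\beta)$-good* if all lists have size at least $\ell$, and every $H_c$ is $(\Lambda,\beta)$-light with codegree at most $C$.

**Lemma 5.1.** *Let $\gamma,\sigma\in(0,1/10]$ and $\beta\in(0,1]$. Suppose that $(H,L)$ is $(\ell,\Lambda,\beta)$-good, where*
$$\ell\le2\Lambda,\qquad k^2C/\Lambda\le\sigma^4/144,\qquad\sigma^3\min\{\ell,\Lambda/k\}\ge72\log\Lambda.\tag{5.1}$$
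*Put*
$$\ell'=(1-\sigma)\mathrm e^{-\gamma}\ell,\qquad\Lambda'=\Lambda\exp\Big(-\gamma+\gamma\beta-\frac{\gamma\mathrm e^{-\gamma}(\ell-1)}{\Lambda}+8\sigma\Big).$$
*Then there is an $(\ell',\Lambda',\beta+8\sigma)$-good pair $(H',L')$, with $H'\subseteq H$, such that every proper $L'$-colouring of $H'$ extends to a proper $L$-colouring of $H$.*

*Proof.* Shrink all lists to size $\lceil\ell\rceil$. Apply Lemma 4.2 to each $H_c$, independently for different colours. This gives matchings $M_c$, subhypergraphs $K_c$ and variables $\xi_{g,c}$.

Colour each edge that lies in some $M_c$ with one such colour $c$. Let $H'$ consist of the remaining edges, and put $L'(e)=\{c:e\in K_c\}$ for every edge $e$ of $H$. The extension property follows from (N1). It remains to find an outcome in which $(H',L')$ is good.

*Step 1: Controlling the lists.* Let $A_e$ be the event that $|L'(e)|<\ell'$. The events $e\in K_c$ are independent for different $c$. By (N3) and Lemma 3.1(i) with $\tau=\sigma/4$,
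$$\Pr[A_e]\le\exp(-\sigma^2\ell/8)\le\Lambda^{-9}.$$

*Step 2: Controlling the degrees.* Put $p=\gamma\mathrm e^{-\gamma}/\Lambda$ and $u=\mathrm e^{-p(\ell-1)}$. Let $x$ be a vertex in an edge of $H_c$. Let $X_{x,c}$ count the edges of $K_c$ through $x$ that lie in no $M_{c'}$ with $c'\neq c$. Then $d_{H'_c}(x)\le X_{x,c}$. Let $B_{x,c}$ be the event that
$$X_{x,c}>(u+\sigma)d_{K_c}(x)+\sigma\Lambda/k.$$

Condition on all variables of colour $c$, which fixes $K_c$. If $d_{K_c}(x)\le\sigma\Lambda/k$, then $B_{x,c}$ cannot occur. Otherwise, let $S$ be any set of edges of $K_c$ through $x$. A matching contains at most one edge of $S$. So for $c'\ne c$, property (N2) gives
$$\Pr[S\cap M_{c'}=\emptyset]=1-\sum_{e\in S}\Pr[e\in M_{c'}]\le\exp\big(-p\,|\{e\in S:c'\in L(e)\}|\big).$$
Multiplying over $c'\ne c$, we see that $S$ avoids all these matchings with probability at most $u^{|S|}$. By Lemma 3.1(iii),
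$$\Pr[B_{x,c}]\le\exp(-2\sigma^3\Lambda/k)\le\Lambda^{-9}.$$

*Step 3: Avoiding the bad events.* Form a graph on the pairs $(e,c)$ with $c\in L(e)$. Join two pairs if they have the same edge, or if they have the same colour and intersecting edges. Closed neighbourhoods in this graph have size at most $3\Lambda$.

Anchor $A_e$ at some pair $(e,c)$, and anchor $B_{x,c}$ at some pair $(e,c)$ with $x\in e$. Each pair anchors at most $k+1$ events. By (N5), each event is determined by the variables within distance $4$ of its anchor. Hence it shares variables with at most $(k+1)(3\Lambda)^8$ events, including itself. Since $\Lambda\ge10^6k^2$ by (5.1), this number is at most $\Lambda^9/\mathrm e$. Lemma 3.3 gives an outcome in which no $A_e$ and no $B_{x,c}$ occurs.

*Step 4: Checking lightness.* In this outcome, (N4) shows that every edge $e$ of $H'_c$ satisfies
$$\sum_{x\in e}d_{H'_c}(x)\le(u+\sigma)(\rho+\sigma)\Lambda+\sigma\Lambda\le(u\rho+4\sigma)\Lambda.$$
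In the same way, $d_{H'_c}(x)\le(u\rho\beta+4\sigma)\Lambda$ for every vertex $x$. As $\ell\le2\Lambda$, we have $u\rho\ge\mathrm e^{-3\gamma}\ge1/2$. The two bounds are therefore at most $u\rho\,\mathrm e^{8\sigma}\Lambda=\Lambda'$ and $(\beta+8\sigma)u\rho\Lambda\le(\beta+8\sigma)\Lambda'$, respectively. ∎

## 6. Proof of the main result

We prove a stronger statement, in which degrees and codegrees are bounded only within each colour.

**Theorem 6.1.** *For every $\varepsilon\in(0,1)$ there is $f_0$ such that the following holds whenever $k\ge2$, $C\ge1$ and $f:=D/(kC)\ge f_0$. Let $H$ be $k$-bounded, and let $L$ give each edge a list of size at least $(1+\varepsilon)D/(1-f^{-1/k})$. If every $H_c$ has maximum degree at most $D$ and codegree at most $C$, then $H$ has a proper $L$-colouring.*

*Proof.* Put
$$\delta=\varepsilon/4,\qquad\lambda=\log f,\qquad\gamma=1/\lambda,\qquad\sigma=\lambda^{-4},\qquad\alpha=1-f^{-1/k}.$$
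Note that $\alpha\le\min\{1,\lambda/k\}$ and $k,f\le D$. All estimates below hold once $f$ is large in terms of $\varepsilon$ alone.

Let $\ell_0=(1+\varepsilon)D/\alpha$ and $z_0=k\alpha/(1+\varepsilon)$, and define
$$\ell_{t+1}=(1-\sigma)\mathrm e^{-\gamma}\ell_t,\qquad z_{t+1}=\mathrm e^{\gamma/k}\big(z_t-(1-\delta)\gamma\big).$$
Put $\Lambda_t=z_t\ell_t$ and $\beta_t=1/k+8\sigma t$. Then $\Lambda_0=kD$, so $(H,L)$ is $(\ell_0,\Lambda_0,\beta_0)$-good.

**Claim 6.2.** *We have $z_t\le z_0\le\lambda$ for all $t$, and $z_t<0$ whenever $\gamma t\ge(1-\delta)\lambda$.*

*Proof of the claim.* Solving the recursion and comparing with an integral gives
$$\mathrm e^{-\gamma t/k}z_t=z_0-(1-\delta)\gamma\sum_{i<t}\mathrm e^{-\gamma i/k}\le z_0-(1-\delta)k\big(1-\mathrm e^{-\gamma t/k}\big).$$
Since $z_0\le(1-\delta)k$, the right-hand side is at most $\mathrm e^{-\gamma t/k}z_0$. Also $z_0\le k\alpha\le\lambda$.

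If $\gamma t\ge(1-\delta)\lambda$, then $1-\mathrm e^{-\gamma t/k}\ge(1-\delta)\alpha$ by concavity. The right-hand side is then negative, because $(1-\delta)^2(1+\varepsilon)>1$. ∎

Let $T$ be the first index with $z_T<1/2$, and note that $z_T>0$. Suppose that $t<T$ and that we have an $(\ell_t,\Lambda_t,\beta_t)$-good pair. We check that Lemma 5.1 applies.

By the claim, $\gamma t<(1-\delta)\lambda$. Hence $t<\lambda^2$, so $\beta_t\le1$ and $(1-\sigma)^t\ge1/2$. Since $\ell_0\ge kD/\lambda$ and $z_t\ge 1/2$,
$$2\Lambda_t\ge\ell_t\ge\frac{kDf^{\delta-1}}{2\lambda}=\frac{k^2Cf^\delta}{2\lambda}.$$
This gives the first two conditions in (5.1). For the third, use $f\le D$ to obtain
$$\sigma^3\min\{\ell_t,\Lambda_t/k\}\ge\frac{Df^{\delta-1}}{4\lambda^{13}}\ge\frac{D^\delta}{4\log^{13}D}\ge72\log(D^2),$$
and note that $\Lambda_t\le\Lambda_0\le D^2$.

The lemma produces an $(\ell_{t+1},\Lambda',\beta_{t+1})$-good pair. We have $\gamma\beta_t\le\gamma/k+8\lambda^{-3}$ and $(1-\sigma)^{-1}\le\mathrm e^{2\sigma}$, so
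$$\frac{\Lambda'}{\ell_{t+1}}\le z_t\exp\Big(\frac\gamma k+9\lambda^{-3}-\frac{\gamma\mathrm e^{-\gamma}(1-1/\ell_t)}{z_t}\Big)\le\mathrm e^{\gamma/k}z_t\exp\Big(-\frac{(1-\delta/2)\gamma}{z_t}\Big).$$
In the second inequality we used $\gamma/z_t\ge\lambda^{-2}$. Since $\mathrm e^{-y}\le1-y+y^2/2$ for $y\ge0$, and $z_t\ge1/2$, the last expression is at most
$$\mathrm e^{\gamma/k}\big(z_t-(1-\delta/2)\gamma+\gamma^2\big)\le z_{t+1}.$$
Thus $\Lambda'\le\Lambda_{t+1}$, and the new pair is $(\ell_{t+1},\Lambda_{t+1},\beta_{t+1})$-good.

After $T$ steps, every list has size at least $\ell_T>2\Lambda_T$. Each colour in the list of an edge appears in the lists of at most $\Lambda_T$ edges meeting it. Theorem 3.4, applied to the line graph, colours the remaining edges. This colouring extends back through all the steps to $H$. ∎

*Proof of Theorems 1.1 and 1.2.* We may assume that $\varepsilon<1$. The first inequality in Theorem 1.2 follows from Theorem 6.1 with $\varepsilon/2$ in place of $\varepsilon$, which leaves room for rounding. The second follows from $1/(1-\mathrm e^{-y})\le1+1/y$.

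Theorem 1.1 is trivial if all edges are singletons. Otherwise $C:=\delta^kD\ge1$, and $f=\delta^{-k}/k\ge(2\delta)^{-k}$. For small $\delta$ we have $f\ge f_0$ and $f^{-1/k}\le2\delta$, so Theorem 1.2 with $\varepsilon/2$ gives the result. ∎

## 7. Separating edges by pairs of colours

Let $G$ have $n$ vertices and maximum degree at most $\Delta$. A colouring of a set $U\subseteq V(G)$ is *safe* if vertices of $U$ at distance at most $2$ in $G$ get different colours, and no two edges inside $U$ get the same pair of colours. A safe colouring of $V(G)$ is harmonious, and splitting colour classes preserves safety.

### 7.1. Colouring the last few vertices

**Lemma 7.1.** *Suppose that coloured vertices have weights in $[0,\Delta]$ with total $W$, and let $b\ge2\Delta$. The colour classes can be split so that each has weight at most $b$, using at most $2W/b$ new colours.*

*Proof.* While some class has weight greater than $b$, split off a subset with weight in $(b-\Delta,b]$. Each such subset has weight at least $b/2$. ∎

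The next lemma is a greedy argument of the kind used for the general bounds in [18, 8].

**Lemma 7.2.** *If $V(G)\setminus F$ has a safe colouring with $q$ colours, then $h(G)\le q+4\Delta\sqrt{|F|}+4\Delta^2$.*

*Proof.* Put $r=\sqrt{|F|}$ and $b=r+2\Delta$. By Lemma 7.1, at the cost of $2\Delta r$ colours we may assume that each class sends at most $b$ edges to $F$.

Colour the vertices of $F$ one at a time from a new palette, using each colour at most $\lceil r/\Delta\rceil$ times. Each new class then meets at most $b$ edges. When we reach $v\in F$, we forbid three kinds of colours from this palette:

- the at most $\Delta r$ colours that are used up;
- the at most $\Delta^2$ colours within distance $2$ of $v$;
- the at most $\Delta b$ colours that already appear on an edge together with the colour of some neighbour of $v$.

Any other choice keeps the colouring safe. So a palette of size $\lfloor2\Delta r+3\Delta^2\rfloor+1$ suffices. ∎

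### 7.2. Colouring layer by layer

*Proof of Theorem 1.3 and of the upper bound in Theorem 1.4.* We may assume that $n$ is large; in Theorem 1.3 this follows by taking $c$ small. We treat three cases together.

- **Case A** is Theorem 1.3, with $\varepsilon<1$ and $\Delta=\Delta(G)$. Delete isolated vertices, so that $n\le2m\le n\Delta$ and $\Delta\le2c\log n$. Put $R=(1+\varepsilon)\sqrt{2m}$.
- **Case B** is Theorem 1.4 with $\Delta\le n^{1/100}$.
- **Case C** is Theorem 1.4 with $\Delta>n^{1/100}$. Here put $\zeta=\min\{\eta,1/100\}/10$.

In Cases B and C, put $\kappa=1+\Delta/\log n$ and $R=\sqrt{n\Delta/\kappa}$. Our goal there is $h(G)=O_\eta(\kappa R)$, which suffices because
$$\kappa R\le\sqrt{n\Delta}+\Delta\sqrt{n/\log n}.$$
In all cases $R=n^{1/2+o(1)}$. Let $T=\lceil n^{1/5}\rceil$ in Cases A and B, and $T=\lceil\Delta n^{1/2-\zeta}\rceil$ in Case C. Finally, put $D=R/T$ and $\theta=\log^{-3}n$.

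*Step 1: Choosing the layers.* Place each vertex in one of the layers $V_1,\dots,V_T$, uniformly and independently. We *defer* a vertex $v\in V_j$ if one of the following holds.

**(F1)** $T-j<\theta T$.

**(F2)** Another vertex of $V_j$ is within distance $2$ of $v$.

**(F3)** We are in Case C, and $v$ is one of three vertices of $V_j$, pairwise at distance at least $3$, any two of which have neighbours in a common earlier layer.

Let $F$ be the set of deferred vertices, and put $U_j=V_j\setminus F$. Note that $V_1,\dots,V_j$ determine $U_j$.

**Claim 7.3.** $\mathbf E|F|\le2\theta n$.

*Proof of the claim.* For a given vertex $v$, (F1) has probability at most $\theta+1/T$, and (F2) has probability at most $\Delta^2/T=n^{-\Omega(1)}$.

For (F3), there are at most $n^2$ choices for the other two vertices, and both lie in the layer of $v$ with probability $T^{-2}$. The three closed neighbourhoods are disjoint. The condition is witnessed by three pairs of neighbours, each pair lying in one layer. If these pairs form a triangle, there are at most $\Delta^3$ choices, each with probability at most $T^{-2}$. Otherwise they form a forest, and there are at most $\Delta^6$ choices, each with probability at most $T^{-3}$. So (F3) has probability at most
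$$\frac{n^2}{T^2}\Big(\frac{\Delta^3}{T^2}+\frac{\Delta^6}{T^3}\Big)\le\frac{n^{4\zeta}}\Delta+\Delta n^{5\zeta-1/2}\le2n^{-5\zeta}.$$
The claim follows. ∎

*Step 2: Setting up the process.* Reveal the layers in order. For each $i$ with $T-i\ge\theta T$, we colour $U_i$ from a new palette before revealing $V_{i+1}$. We keep the colouring safe, and we maintain the following property:

$(\ast)$ Every colour class in $U_j$ sends at most $D(T-j)$ edges to $V_{j+1}\cup\dots\cup V_T$.

For a colour $a$ used on $U_j$, let $N_a$ be the set of neighbours of its class in later layers. This set is known after step $j$, and $|N_a|\le D(T-j)$. Given the history up to step $j$, the remaining vertices lie in independent uniformly random layers among the last $T-j$.

Below, *very likely* means with failure probability $\exp(-n^{\Omega(1)})$. We use only polynomially many such estimates, and we stop the process if one fails. So it finishes with probability $1-o(1)$.

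Let $\Gamma_i$ be the graph on $U_i$ that joins two vertices if they have earlier neighbours of the same colour. By (F2), the vertices of $U_i$ are pairwise at distance at least $3$. Hence any proper colouring of $\Gamma_i$ from a new palette keeps the colouring safe.

*Step 3: Colouring a layer in Cases A and B.* Here $D=n^{3/10+o(1)}$. For $0\le d\le\Delta$, let $n_d$ be the number of vertices of $U_i$ with exactly $d$ neighbours in later layers. Create $\lceil n_d/D\rceil+T$ new *labels* for each $d$. Give each of these $n_d$ vertices one of the labels for $d$, uniformly and independently.

Define a $(\Delta+1)$-bounded hypergraph $H_i$ on the earlier colours and the labels. It has one edge for each $v\in U_i$, consisting of the label of $v$ and the colours of its earlier neighbours. A proper edge-colouring of $H_i$ gives a proper colouring of $\Gamma_i$.

**Claim 7.4.** *Very likely, $H_i$ has maximum degree at most $(1+1/\log n)D$ and codegree at most $C:=4\Delta^2D/(\theta T)$.*

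*Proof of the claim.* Each estimate uses Lemma 3.1(ii) with $\mu\ge n^{1/10-o(1)}$.

The degree of a colour $a$ is at most $|N_a\cap V_i|$, which has mean at most $D$ by $(\ast)$. The degree of a label also has mean at most $D$. This gives the degree bound.

Given this bound, the codegree of a colour and a label has mean at most $2D/T$, so it is very likely at most $4D/T\le C$. Two labels have codegree zero. So do two colours from one layer, by (F2).

Finally, let $b$ be used on $U_{j'}$ and $a$ on $U_j$, where $j'<j<i$. The set $N_b$ has at most $\Delta D(T-j')$ neighbours, and very likely at most $2\Delta D$ of them lie in $V_j$. Then at most $2\Delta^2D$ vertices of $N_b$ have a neighbour in $V_j$, and these vertices are known after step $j$. Each lies in $V_i$ with probability at most $1/(\theta T)$, so very likely at most $C$ of them do. Every vertex of $U_i$ whose edge contains both $a$ and $b$ is among them. ∎

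We apply Theorem 1.2 with $k=\Delta+1$ and $f\ge\theta T/(8\Delta^3)\ge n^{1/6}$. This gives
$$\chi'(H_i)\le(1+o(1))D\,(1+12\Delta/\log n).$$
In Case A this is at most $(1+\varepsilon)D$, provided $c\le\varepsilon/48$. In Case B it is at most $13\kappa D$.

*Step 4: Colouring a layer in Case C.* For each earlier colour $a$, property $(\ast)$ and Lemma 3.1(ii) show that very likely
$$|N_a\cap(V_i\cup\dots\cup V_T)|\le2D(T-i+1).$$
For a vertex $v$, let $S_v$ be the union of these sets over the colours $a$ of its neighbours in $U_1\cup\dots\cup U_{i-1}$. The set $S_v$ is known after step $i-1$, and $|S_v|\le2\Delta D(T-i+1)$. Since $\Delta D=n^{\zeta+o(1)}$, very likely $|S_v\cap V_i|\le4\Delta D$.

Thus $\Gamma_i$ has maximum degree at most $4\Delta D$. It is triangle-free by (F2) and (F3). By Theorem 3.5,
$$\chi(\Gamma_i)\le\frac{5\Delta D}{\zeta\log n}\le\frac{5\kappa D}{\zeta}.$$

*Step 5: Maintaining $(\ast)$.* Let $W_i$ be the number of edges between $V_i$ and later layers. Then $\mathbf EW_i=2|E(G)|(T-i)/T^2$.

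In Case A we have $\mathbf EW_i\ge n^{4/5-o(1)}$, and moving one vertex changes $W_i$ by at most $\Delta$. By Lemma 3.2, very likely
$$W_i\le(1+\varepsilon)\mathbf EW_i=\frac{D^2(T-i)}{1+\varepsilon}.$$
A colour class contains at most one vertex with each label. So the number of edges it sends to later layers is at most
$$\sum_{d}d\Big(\frac{n_d}D+T+1\Big)\le\frac{W_i}D+\Delta^2(T+1)\le\frac{D(T-i)}{1+\varepsilon}+n^{1/5+o(1)}.$$
Since $D(T-i)\ge\theta R=n^{1/2+o(1)}$, property $(\ast)$ holds.

In Cases B and C, we enforce $(\ast)$ by applying Lemma 7.1 with $b=D(T-i)\ge\theta R\ge2\Delta$. Over all steps, this uses at most $\sum_i2W_i/(D(T-i))$ further colours. That sum has expectation at most $2n\Delta/R=2\kappa R$.

*Step 6: Counting the colours.* By Markov's inequality, with positive probability the process finishes, $|F|\le20\theta n$, and the splitting in Cases B and C uses at most $20\kappa R$ colours. Lemma 7.2 then completes the colouring with $O(\Delta\sqrt{\theta n}+\Delta^2)$ further colours. This is $o(\sqrt m)$ in Case A, and $o(\kappa R)$ in the other cases.

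In Case A we conclude that
$$h(G)\le(1+\varepsilon)DT+o(\sqrt m)=\big((1+\varepsilon)^2+o(1)\big)\sqrt{2m},$$
which gives Theorem 1.3 after rescaling $\varepsilon$. In Cases B and C we conclude that $h(G)=O_\eta(\kappa DT)=O_\eta(\kappa R)$. ∎

## 8. Corollaries

Our first corollary applies to every Steiner system $S(2,k,n)$. For these systems its first bound is asymptotically exact, since all degrees equal $(n-1)/(k-1)$.

**Corollary 8.1.** *Let $H$ be a linear $k$-uniform hypergraph on $n$ vertices, with $k\ge2$. If $k=o(\log n)$, then $\chi'_\ell(H)\le(1+o(1))n/(k-1)$. If $k\le n^{1/2-\eta}$, then $\chi'_\ell(H)=O_\eta(n/k+n/\log n)$.*

*Proof.* Apply Theorem 1.2 with $D=n/(k-1)$ and $C=1$, so that $f\ge n/k^2$. ∎

Next we consider the parameters of [10, Theorem 2]. For randomly sampled edges, that theorem gives a factor of $1+30b/\sigma$. The following bound needs neither randomness nor regularity.

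**Corollary 8.2.** *Fix $b,\sigma>0$. If $H$ is $\lfloor b\log n\rfloor$-bounded, with maximum degree at most $D$ and codegree at most $n^{-\sigma}D$, then*
$$\chi'_\ell(H)\le\frac{(1+o(1))D}{1-\mathrm e^{-\sigma/b}}\qquad\text{as }n\to\infty.$$

*Proof.* We may assume that $n^{-\sigma}D\ge1$. Apply Theorem 1.2 with $k=\lfloor b\log n\rfloor$ and $f=n^\sigma/k$, so that $f^{-1/k}=\mathrm e^{-\sigma/b}+o(1)$. ∎

An *oriented colouring* of an oriented graph is a proper colouring in which all arcs between any two classes have the same direction. The *oriented chromatic number* of $G$ is the largest number of colours needed by any of its orientations. Wood [26] observed that it is at most $h(G)$. For $(c\log_2n)$-regular graphs with $c>2$, he showed that it lies between $\Omega(\sqrt{n\log n})$ and $O(\sqrt n\log n)$. Theorem 1.4 shows that his lower bound has the right order.

**Corollary 8.3.** *For fixed $c>2$, every $(c\log_2n)$-regular graph on $n$ vertices has oriented chromatic number $\Theta_c(\sqrt{n\log n})$.*

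## 9. Conclusion

For linear hypergraphs with $k=c\log D$, Theorem 1.2 gives $\chi'_\ell(H)\le(1+o(1))D/(1-\mathrm e^{-1/c})$. Proposition 2.1 shows that some loss over $D$ is necessary when $c$ is large. We do not know whether this is so for small $c$.

**Question 9.1.** Is there $c>0$ such that every linear $k$-uniform hypergraph with maximum degree $D$ and $k\le c\log D$ has chromatic index $(1+o(1))D$?

For $\log D\ll k\le D^{o(1)}$, it would be interesting to remove the factor of $2$ between the upper and lower bounds.

Theorem 1.4 does not cover $\Delta=n^{1/2-o(1)}$. Its formula must change there, since a graph of diameter $2$ has $h(G)=n$ and can have maximum degree $O(\sqrt n)$.

**Question 9.2.** Does $h(G)=O\big(\sqrt{n\Delta}+\Delta\sqrt{n/\log n}+\Delta^2\big)$ hold for every $n$-vertex graph of maximum degree $\Delta$?
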